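# Sharp Second-Order Exponents for General Multiple-Access Channels via Leave-One-Out Conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A converse bound is proved for memoryless multiple-access channels with $K$ users, arbitrary alphabets and cost constraints, under the average probability of error. It involves only the upper tail of the information density $\imath$. For two users, rates at blocklength $n$ exceed the capacity region by $O(1/\sqrt n)$ whenever $\mathbb E e^{\imath}$ is bounded over input distributions. No condition on wringing dependence is needed. More generally, a bound on $\mathbb E e^{s\imath}$ with $0<s\le1$ gives an excess of $O(n^{-s/(K-1+s)})$, and a bound on $\mathbb E|\imath|^\beta$ with $\beta\ge2$ gives $O((\log n)^{1-\beta})$. All of these exponents are shown to be optimal. The square-root law can fail for two users when $s<1$, for three users when $s=1$, and for four users even when $\imath$ is bounded. Finite conditional variance of $\imath$ does not by itself imply even the strong converse.

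## I. Introduction

In the multiple-access channel (MAC), $K$ transmitters with independent messages share a channel to one receiver. Ahlswede [1] and Liao [2] found the capacity region $\mathcal C$ for finite alphabets. The strong converse says that allowing a fixed average error probability $\epsilon<1$ does not enlarge this region. It is due to Dueck [3] and Ahlswede [4] for finite alphabets, and to Fong and Tan [5] for the Gaussian MAC. Han and Yagi [6] recently revisited both cases for $K$ users.

A second-order converse bounds how far the set $\mathcal R(n,\epsilon)$ of rates achievable at blocklength $n$ can extend beyond $\mathcal C$. Kosut [7, Thm. 7 and Cor. 8] proved the square-root law
$$\mathcal R(n,\epsilon)\subseteq\mathcal C+O(1/\sqrt n)\tag{1}$$
for two-user channels on general alphabets, under two conditions. The first is that $V_{\max}$, the largest conditional variance of the information density, is finite. The second is that the capacity region grows at most linearly when the inputs are allowed a small *wringing dependence*. He verified these conditions for finite alphabets and for the Gaussian MAC. He also asked for conditions that are easier to check, and proposed an extension to more users.

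Later work has determined the coefficient in (1) within these two families. Tan [8] treated the corner points and the sum-rate face of the Gaussian MAC, and Yavas and Tan [9] treated a broad class of finite-alphabet MACs. For general channels, as far as we know, [7] remains the best converse, and it has not been known whether its second condition is needed.

We show that every memoryless $K$-user MAC satisfies
$$\mathcal R(n,\epsilon)\subseteq\mathcal C+\frac{2^{K+4}}{1-\epsilon}\min_{m\ge1}\Big\{\tau(m)+\frac{m^{K-1}}n\Big\},\qquad \tau(m)=\sup\mathbb E\log\Big(1+\frac{e^{\imath}}m\Big),\tag{2}$$
where the supremum is over input distributions. We then construct channels showing that the resulting exponents cannot be improved.

| Bounded over input distributions | Excess over $\mathcal C$ | Attained up to a factor of |
|---|---|---|
| $\mathbb Ee^{\imath}$, $K=2$ | $O(n^{-1/2})$ | a constant (for $\epsilon>1/2$) |
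| $\mathbb Ee^{s\imath}$, $0<s\le1$, $(K,s)\ne(2,1)$ | $O(n^{-s/(K-1+s)})$ | $\log^3n$ |
| $\mathbb E\lvert\imath\rvert^\beta$, $\beta\ge2$ | $O((\log n)^{1-\beta})$ | $(\log\log n)^3$ |

Thus Kosut's second condition cannot simply be dropped, but a single moment bound can replace both of his conditions. That bound holds for every channel with a finite output alphabet, and for peak-limited Gaussian and Poisson channels. Our constants are not optimized, and on the channels covered by [8] and [9], those results are more precise.

The main obstacle in a MAC converse is that the well-decoded message tuples need not contain a large product set. Ahlswede [10] linked this to Zarankiewicz's problem. They do contain many *small* product sets, by the counting argument of Kővári, Sós and Turán [11] and Erdős [12]. This counting has been used for parallel repetition of free games [13], [14]. We combine it with leave-one-out prediction, a device from learning theory [15], and use no wringing. Our channel constructions adapt the idea behind the Feige–Verbitsky counterexample in parallel repetition [16], namely that a random set of accepted tuples contains no large product set.

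Sec. II sets up the problem, and Sec. III develops the leave-one-out tools. Sec. IV gives a finite blocklength bound. Sec. V proves (2) and its sharpness. Sec. VI treats examples, and Sec. VII concludes.

## II. Preliminaries

### A. Notation

Logarithms are natural, $[m]=\{1,\dots,m\}$, and $|v|^+=\max\{v,0\}$. For $S\subseteq[K]$ we write $X_S=(X_k)_{k\in S}$, $M_S=\prod_{k\in S}M_k$ and $R_S=\sum_{k\in S}R_k$. The inclusion $\mathcal R\subseteq\mathcal C+\eta$ means that $(|R_k-\eta|^+)_k\in\mathcal C$ for every $R\in\mathcal R$.

### B. Problem Setup

Let $K\ge2$. A MAC assigns to each $x\in\mathcal X_1\times\dots\times\mathcal X_K$ a distribution $W_x$ on a measurable space $\mathcal Z$, and is used without memory. User $k$ has a cost function $b_k$ and a budget $B_k$.

An $(n,M_1,\dots,M_K,\epsilon)$ code gives user $k$ a list of $M_k$ codewords, each satisfying $\sum_tb_k(x_t)\le nB_k$. Its decoder recovers a uniformly distributed message tuple with probability at least $1-\epsilon$. Private randomness at the encoders does not help, since it can be fixed at its best value. The set of rate tuples $R_k=\frac1n\log M_k$ of such codes is $\mathcal R(n,\epsilon)$, and the supremum of their sum rates is $R^\star(n,\epsilon)$.

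A pair $(U,X)$ with $X=(X_1,\dots,X_K)$ is *admissible* if it takes finitely many values and $\mathbb Eb_k(X_k)\le B_k$ for all $k$. We assume that admissible pairs exist. The pair is *independent* if $X_1,\dots,X_K$ are conditionally independent given $U$. Given $(U,X)$, the output $Z$ has law $W_X$.

By random coding and Fano's inequality, $\mathcal C$ is the closure of the set of nonnegative $R$ such that
$$R_S\le I(X_S;Z|X_{S^c},U)\quad\text{for all }S$$
for some admissible independent pair. The sum capacity is $C=\sup I(X;Z|U)$, over the same pairs.

The information density of an admissible pair is $\imath=\log\frac{dW_X}{dP_{Z|U}}(Z)$. As in [7], suprema involving $\imath$ range over *all* admissible pairs, independent or not. Put
$$V_{\max}=\sup\mathbb E\operatorname{Var}(\imath\,|\,U,X),\qquad\chi_s=\sup\mathbb Ee^{s\imath}.$$
Conditioning on some of the inputs is covered by including them in $U$.

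## III. Leave-One-Out Conditioning

### A. Motivation and Definitions

An *array of width $a$* has $K$ rows, one for each user, and $a$ columns. A *transversal* selects one entry from each row. For an array $\mathbf X$, we write $X$ for its first column and $\mathbf X^-$ for the remaining columns. A random array is *exchangeable* if its law is unchanged when any one row is permuted. An array of input letters is *admissible* if $(\mathbf X^-,X)$ is admissible.

We will transmit the first column of a random array of messages, all of whose transversals are well decoded. Given the whole array, a random transversal has independent entries, as the capacity formula requires. However, the array almost reveals the messages. The untransmitted columns reveal far less, and they predict a single channel output almost as well. The loss in prediction is measured by the following quantity, whose integrand is familiar from channel resolvability [17].

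**Definition 1.** For $m\ge1$, let $\tau(m)=\sup\mathbb E\log(1+e^{\imath}/m)$.

### B. Properties

**Proposition 1.**

1. $\tau$ is non-increasing, and $m\tau(m)\ge\log2$.
2. $\tau(m)\le\chi_s/(sm^s)$ for $0<s\le1$.
3. $\tau(m)\le m^{-1/2}+\sup\mathbb E|\imath-\frac12\log m|^+$.
4. If some distribution $Q$ satisfies $W_x\le\Lambda Q$ for all $x$, then $\chi_1\le\Lambda$.
5. Every admissible pair satisfies $\mathbb E|\imath-\log m|^+\le\tau(m)$ and $\mathbb E[\min\{\imath,\log m\}^2]\le2m\tau(m)$.

*Proof.* (1) Monotonicity is clear. Taking $U=X$ gives $\tau(m)\ge\log(1+1/m)\ge(\log 2)/m$.

(2) Use $s\log(1+v)\le\log(1+v^s)\le v^s$.

(3) Use $\log(1+uv)\le u+|\log v|^+$ with $u=m^{-1/2}$ and $v=e^\imath m^{-1/2}$.

(4) With $w_x=dW_x/dQ\le\Lambda$, we have $\mathbb E[e^\imath|U]=\int\mathbb E[w_X^2|U]/\mathbb E[w_X|U]\,dQ\le\Lambda$.

(5) The first bound follows from $|\log v|^+\le\log(1+v)$. For the second, $v^2\le4e^{-2}e^{|v|}$ gives
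$$\min\{\imath,\log m\}^2\le4e^{-2}\big(e^{-\imath}+\min\{e^\imath,m\}\big).$$
Both terms in parentheses have mean at most $m\tau(m)/\log2$. For the first, use $\mathbb Ee^{-\imath}\le1$ and part 1. For the second, use $\min\{v,1\}\log2\le\log(1+v)$. Finally, $8e^{-2}/\log2<2$. ∎

The next lemma shows that the untransmitted columns reveal little.

**Lemma 2.** Let $M=M_{[K]}$, and let $\Gamma\subseteq[M_1]\times\dots\times[M_K]$ have at least $e^{-\ell}M$ elements. For each integer $m\ge1$ there is an exchangeable array $\mathbf J$ of width $a>m$ such that every transversal lies in $\Gamma$ and
$$H(J|\mathbf J^-)\ge\log M-2^Km^{K-1}\ell.$$

*Proof.* Let $t_a$ be the fraction of the $M^a$ arrays of width $a$ whose transversals all lie in $\Gamma$. Start with one uniform entry in each row, and lengthen the rows to $a$ independent entries, one row at a time. Given the other rows, each step raises the probability that all transversals lie in $\Gamma$ to the power $a$. Applying Jensen's inequality $K$ times gives $t_a\ge e^{-\ell a^K}$.

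Since $t_m\le1$ and $t_{2m}\ge e^{-\ell(2m)^K}$, some $a\in\{m+1,\dots,2m\}$ satisfies $\log(t_a/t_{a-1})\ge-2^Km^{K-1}\ell$. Let $\mathbf J$ be uniform on the arrays counted by $t_a$. Then $H(\mathbf J)=\log(t_aM^a)$ and $H(\mathbf J^-)\le\log(t_{a-1}M^{a-1})$. Subtracting proves the bound. ∎

### C. The Leave-One-Out Lemma

**Lemma 3.** Let $\mathbf X$ be an admissible exchangeable array of width $a\ge2$. Let $\tilde X$ be a uniformly random transversal, and let $Z,\tilde Z$ be the outputs for $X,\tilde X$. Then $(\mathbf X,\tilde X)$ is an admissible independent pair, and for every nonempty $S$,
$$I(X_S;Z|X_{S^c},\mathbf X^-)\le I(\tilde X_S;\tilde Z|\tilde X_{S^c},\mathbf X)+8K^2\tau(a).$$

*Proof.* The first claim holds because $\tilde X$ has the law of $X$, and its positions in the rows are chosen independently.

Only finitely many distributions $W_x$ occur, so we may use densities with respect to their sum. For $i\in[a]^S$, let $w_i$ be the output density when each user $k\in S$ sends entry $i_k$ of its row and the other users send their first entries. Put $w=w_{(1,\dots,1)}$ and
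$$\bar w=a^{-|S|}\sum_iw_i,\qquad\bar w_k=a^{1-|S|}\sum_{i:\,i_k=1}w_i,\qquad w^-=a^{-|S|}\sum_{i:\,i_k\ne1\ \forall k}w_i.$$
Let $p$ be the conditional density of $Z$ given $(X_{S^c},\mathbf X^-)$. Outside integrals, all densities are evaluated at $Z$.

By exchangeability, any expectation for the random transversal may be computed with that transversal placed in the first column. Hence the two mutual informations are $\mathbb E\log(w/p)$ and $\mathbb E\log(w/\bar w)$, and their difference is $\mathbb E\log(\bar w/p)$. Definition 1, applied to the two conditionings, gives
$$\mathbb E\log\Big(1+\frac w{ap}\Big)\le\tau(a),\qquad\mathbb E\log\Big(1+\frac w{a\bar w}\Big)\le\tau(a).\tag{3}$$

Let $\sigma_k=\bar w_k/(a\bar w)\in[0,1]$, with $0/0=0$, and let $\sigma=\sum_{k\in S}\sigma_k$. Then $\bar w\le w^-+\sigma\bar w$. If $\sigma\le\frac12$, then
$$\log\frac{\bar w}p\le\log\frac{w^-}p-\log(1-\sigma)\le\frac{w^-}p-1+2\sigma.$$
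If $\sigma>\frac12$, then
$$\log\frac{\bar w}p=\log\frac w{ap}+\log\frac{a\bar w}w\le\log\Big(1+\frac w{ap}\Big)+4\sigma^2\frac{a\bar w}w-1.$$
In both cases,
$$\log\frac{\bar w}p\le\Big(\frac{w^-}p-1\Big)+\log\Big(1+\frac w{ap}\Big)+2\sigma+4\sigma^2\frac{a\bar w}w.\tag{4}$$

The first term of (4) has mean at most $0$, because $w^-$ integrates to at most $1$ and is determined by $(X_{S^c},\mathbf X^-)$. The second has mean at most $\tau(a)$ by (3).

For the last two terms, put $e_k=\mathbb E\int\bar w_k\sigma_k$. Permuting the rows in $S\setminus\{k\}$ fixes $\bar w$ and $\sigma_k$, and the average of $w$ over these permutations is $\bar w_k$. Hence $\mathbb E\sigma_k=\mathbb E\int w\sigma_k=e_k$. By Cauchy–Schwarz,
$$\mathbb E\Big[\sigma^2\frac{a\bar w}w\Big]\le\mathbb E\int a\bar w\sigma^2\le K\sum_{k\in S}\mathbb E\int a\bar w\sigma_k^2=K\sum_{k\in S}e_k.$$
The function $v\mapsto v\log(1+v/c)$ is convex for $c>0$. The same averaging, together with (3), therefore gives
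$$e_k\log2\le\mathbb E\int\bar w_k\log\Big(1+\frac{\bar w_k}{a\bar w}\Big)\le\mathbb E\int w\log\Big(1+\frac w{a\bar w}\Big)\le\tau(a).$$
Thus the mean of (4) is at most $\big(1+\frac{2K+4K^2}{\log2}\big)\tau(a)\le8K^2\tau(a)$. ∎

## IV. Finite Blocklength Converse Bound

**Theorem 4.** Suppose an $(n,M_1,\dots,M_K,\epsilon)$ code exists. For each integer $m\ge1$ there is an admissible exchangeable array $\mathbf X$ of width $a>m$ such that, for all nonempty $S$,
$$\log M_S\le nI(X_S;Z|X_{S^c},\mathbf X^-)+2^Km^{K-1}\log\frac{1+\epsilon}{1-\epsilon}+\log\frac4{1-\epsilon}+\frac{4F}{1-\epsilon},$$
where $F=\min\{2n\tau(m)+m/2,\ \sqrt{nV_{\max}}\}$.

*Proof.* Let $\delta=(1-\epsilon)/2$, and let $\Gamma$ be the set of message tuples decoded correctly with probability at least $\delta$. Its density $\rho$ satisfies $2\delta\le\rho+(1-\rho)\delta$. So $\rho\ge e^{-\ell}$, where $\ell=\log\frac{1+\epsilon}{1-\epsilon}$. Take $\mathbf J$ from Lemma 2. Then
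$$H(J_S|J_{S^c},\mathbf J^-)\ge H(J|\mathbf J^-)-\log M_{S^c}\ge\log M_S-2^Km^{K-1}\ell.\tag{5}$$

Form $\mathbf X_t$ by replacing each message in $\mathbf J$ with the $t$-th letter of its codeword. Let $T$ be uniform on $[n]$ and independent of everything else, and set $\mathbf X=\mathbf X_T$. This array is admissible and exchangeable.

Fix $S$. Let $U=(X_{S^c},\mathbf X^-)$, let $U_t$ be the corresponding part of $\mathbf X_t$, and let $Q_u=P_{Z|U=u}$. Transmit the message tuple $J$, call the output $Z^n$, and define
$$\imath_t=\log\frac{dW_{X_t}}{dQ_{U_t}}(Z_t),\qquad L=\sum_t\imath_t,\qquad\mu=\mathbb E[L|\mathbf J],\qquad f=\mathbb E\big[|L-\mu|^+\,\big|\,\mathbf J\big].$$
The $\imath_t$ are independent given $\mathbf J$, and $\imath_T$ has the law of the information density of $(U,X)$. In particular, $\mathbb E\mu=nI(X_S;Z|X_{S^c},\mathbf X^-)$.

Let $\pi$ be the probability, given $\mathbf J$, that the decoder outputs $J$ when its observation is drawn instead from $\prod_tQ_{U_t}$. Markov's inequality gives $\mathbb P(L>\mu+2f/\delta\,|\,\mathbf J)\le\delta/2$. Since $J\in\Gamma$, a change of measure yields
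$$\pi\ge\tfrac\delta2\exp(-\mu-2f/\delta).$$
The law $\prod_tQ_{U_t}$ depends only on $(J_{S^c},\mathbf J^-)$. With these fixed, $\pi$ sums to at most $1$ over the values of $J_S$. By Gibbs' inequality,
$$H(J_S|J_{S^c},\mathbf J^-)\le\mathbb E\log\frac1\pi\le\mathbb E\mu+\log\frac2\delta+\frac2\delta\mathbb Ef.\tag{6}$$

It remains to show $\mathbb Ef\le F$. Conditional independence gives $\mathbb Ef\le\sqrt{nV_{\max}}$. For the other bound, write $L=L'+L''$, where $L'=\sum_t\min\{\imath_t,\log m\}$ and $L''\ge0$. Then $|L-\mu|^+\le|L'-\mathbb E[L'|\mathbf J]|+L''$. Proposition 1(5) now gives
$$\mathbb Ef\le\sqrt{2nm\tau(m)}+n\tau(m)\le2n\tau(m)+m/2.$$
Combining (5) and (6) completes the proof. ∎

## V. Asymptotic Results

We first state the converse and the matching lower bounds. Their proofs follow in Secs. V-A and V-B.

**Theorem 5.** Fix any MAC, any $n$, any $\epsilon\in(0,1)$ and any integer $m\ge1$, and put
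$$\eta=\frac{2^{K+4}}{1-\epsilon}\Big(\tau(m)+\frac{m^{K-1}}n\Big).$$
For each $R\in\mathcal R(n,\epsilon)$ there is an admissible independent pair with $R_S\le I(X_S;Z|X_{S^c},U)+\eta$ for all $S$. Consequently $\mathcal R(n,\epsilon)\subseteq\mathcal C+\eta$ and $R^\star(n,\epsilon)\le C+\eta$.

**Corollary 6.**

1. If $K=2$, then $\mathcal R(n,\epsilon)\subseteq\mathcal C+\frac{192}{1-\epsilon}\sqrt{\chi_1/n}$ for every $n$.
2. If $\chi_s<\infty$ with $0<s\le1$, then $\mathcal R(n,\epsilon)\subseteq\mathcal C+O(n^{-s/(K-1+s)})$.
3. If $\sup\mathbb E|\imath|^\beta<\infty$ with $\beta>1$, then $\mathcal R(n,\epsilon)\subseteq\mathcal C+O((\log n)^{1-\beta})$.
4. If the information densities are uniformly integrable, then the strong converse holds.

For parts 1 and 2, use Proposition 1(2) with $m=\lceil\sqrt{n\chi_1}\rceil$ and $m=\lceil n^{1/(K-1+s)}\rceil$ respectively, noting that $\chi_1\ge1$. For parts 3 and 4, use Proposition 1(3) with $m=\lceil n^{1/K}\rceil$.

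**Theorem 7.** In each case below there is a single $K$-user MAC, with countable alphabets and no cost constraints, for which the stated bound holds for every $\epsilon\in(0,1)$ as $n\to\infty$.

(a) For $0<s\le1$ and $(K,s)\ne(2,1)$: $\chi_s<\infty$ and
$$R^\star(n,\epsilon)\ge C+\Omega\big(n^{-s/(K-1+s)}/\log^3n\big).$$

(b) For $\beta\ge2$: $\sup\mathbb E|\imath|^\beta<\infty$ and
$$R^\star(n,\epsilon)\ge C+\Omega\big((\log n)^{1-\beta}/(\log\log n)^3\big).$$

(c) For $K\ge4$: $|\imath|\le\log3$ for every input distribution, and
$$R^\star(n,\epsilon)\ge C+\Omega\big(n^{-1/(K-1)}/\log^3n\big).$$

In the excluded case $(K,s)=(2,1)$, the order $n^{-1/2}$ is attained for $\epsilon>1/2$ by a binary symmetric channel driven by one user [18]. So for two users, (1) holds throughout the class $\{\chi_s<\infty\}$ if and only if $s\ge1$.

The two-user channels in (a) and (b) have $V_{\max}<\infty$, so they must violate Kosut's second condition. On these channels [7, Thm. 7] gives no bound on the sum rate, while Theorem 5 gives the exact exponent.

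### A. Proof of Theorem 5

Apply Lemma 3 to the array from Theorem 4, and write $I_S=I(\tilde X_S;\tilde Z|\tilde X_{S^c},\mathbf X)$. We have $\tau(a)\le\tau(m)$. Also, both $\log\frac{1+\epsilon}{1-\epsilon}$ and $\log\frac4{1-\epsilon}$ are at most $\frac2{1-\epsilon}$. Therefore
$$R_S\le I_S+\frac{8K^2+8}{1-\epsilon}\,\tau(m)+\frac{2^{K+1}m^{K-1}+2+2m}{(1-\epsilon)n}\le I_S+\eta.$$
For the inclusion, let $S'=\{k\in S:R_k>\eta\}$. If $S'$ is nonempty, then
$$\sum_{k\in S}|R_k-\eta|^+\le R_{S'}-\eta\le I_{S'}\le I_S,$$
where the last step uses the conditional independence of the inputs. If $S'$ is empty, the sum is zero. ∎

### B. Proof of Theorem 7

The channel will ignore a small set of input tuples. A code may hit this set occasionally and count the event as an error. A single-letter input distribution must either hit the set or be concentrated, and both choices lose mutual information. The following lemma, proved in the Appendix, supplies the set.

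**Lemma 8.** Let $r\ge1$ be an integer, let $0<\gamma\le\frac12$, and let $d=\lceil(16Kr/\gamma)^{1/(K-1)}\rceil$. There is a set $\mathcal F\subseteq[2^r]^K$ with the following properties for independent $X_1,\dots,X_K$ on $[2^r]$.

1. If each $X_k$ is uniform on at least $d$ points, then $\mathbb P(X\in\mathcal F)\le2\gamma$.
2. Either $\mathbb P(X\in\mathcal F)\ge2^{-K-1}\gamma$, or $\mathbb P(X_k\in\mathcal H)>\frac12$ for some $k$ and some set $\mathcal H$ with $|\mathcal H|\le2d$.

**A component channel.** Fix $r,\gamma,d,\mathcal F$ as in the lemma, and a symmetric channel $V$ on $q$ symbols with capacity $c$. In cases (a) and (b), $V$ is noiseless. In case (c), $V$ is binary with crossover probability $\frac14$.

Each user sends a *label* $x_k\in[2^r]$. The channel draws a uniform user index $\kappa$ and, independently, a uniformly random function $h:[2^r]\to[q]$. It outputs $(\kappa,h,Y)$, where $Y\sim V_{h(x_\kappa)}$ if $x\notin\mathcal F$, and $Y$ is uniform if $x\in\mathcal F$.

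We claim that the sum capacity of this component is at most $c-g$, where
$$g=\min\{2^{-K-1}\gamma c,\ g'\},\qquad g'=\begin{cases}\frac1{4K}\big|\log\frac q{32d}\big|^+&\text{in (a), (b)},\\[2pt] \frac1{256Kd}&\text{in (c)}.\end{cases}\tag{7}$$
Take independent inputs. Let $D$ be the divergence of $P_{Y|\kappa,h}$ from the uniform law, averaged over $(\kappa,h)$. Then
$$I(X;\kappa,h,Y)=c\,\mathbb P(X\notin\mathcal F)-D.$$
The claim is immediate if $\mathbb P(X\in\mathcal F)\ge2^{-K-1}\gamma$. Otherwise, take $k$ and $\mathcal H$ from Lemma 8 and put $\nu(x)=\mathbb P(X_k=x,\,X\notin\mathcal F)$. Then $\nu(\mathcal H)\ge\frac14$. Condition on $\kappa=k$, which has probability $1/K$.

In cases (a) and (b), we may assume $q>32d$. For each $h$, the event $Y\in h(\mathcal H)$ has probability at least $\frac14$ and uniform measure at most $2d/q$. By data processing, the divergence is at least $\frac14\log\frac q{2d}-\log2=\frac14\log\frac q{32d}$.

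In case (c), the conditional mean of $(-1)^Y$ is $\frac12\sum_x\nu(x)(-1)^{h(x)}$. Its mean square over $h$ is $\frac14\sum_x\nu(x)^2\ge\frac1{128d}$. By Pinsker's inequality, the average divergence is at least $\frac1{256d}$.

In all cases $D\ge g'$, which proves the claim.

**The channel.** For each $j\ge2$, take a component with $\gamma_j=1/j$ and the parameters below. Denote its sum capacity by $C_j$, so that $C_j\le c_j-g_j$.

| Case | $q_j$ | $r_j$ | $p_j$ | $g_j$ as $j\to\infty$ |
|---|---|---|---|---|
| (a) | $2^j$ | $\lceil2^{(K-1)j}/j^2\rceil$ | $2^{-sj}/j^2$ | $\Omega(1)$ |
| (b) | $2^{2^j}$ | $\sqrt{q_j}$ | $2^{-\beta j}/j^2$ | $\Omega(2^j/j)$ |
| (c) | $2$ | $2^j$ | $1/j^2$ | $\Omega((j2^j)^{-1/(K-1)})$ |

The last column follows from (7). In (a) we use $d_j=o(q_j)$, and in (b) we use $d_j=O(j\sqrt{q_j})$.

An input letter of the full channel is a sequence of labels, one for each component, with all but finitely many equal to $1$. Independently of the inputs, the channel draws $\Theta=j$ with probability $p_j$, and outputs $j$ together with the output of component $j$. With the remaining probability it outputs an erasure. The mutual information is the $p_j$-weighted sum of those of the components, and the components' inputs can be chosen separately. Hence
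$$C=\sum_jp_jC_j.$$

**Moments.** Fix any input distribution. Given $\Theta=j$, the variable $\imath$ is an information density of component $j$. The calculation in Proposition 1(4) gives $\mathbb E[e^\imath|\Theta=j]\le q_j$, and we always have $\mathbb E[e^{-\imath}|\Theta=j]\le1$. By Jensen's and Markov's inequalities,
$$\mathbb E[e^{s\imath}|\Theta=j]\le q_j^s,\qquad\mathbb E\big[|\imath|^\beta\,\big|\,\Theta=j\big]=O((\log q_j)^\beta).$$
Summing against $p_j$ proves the moment claims in (a) and (b). In (c), every conditional probability of $Y$ lies in $[\frac14,\frac34]$, so $|\imath|\le\log3$. In all three cases $\sup\mathbb E\imath^2<\infty$.

**The code.** Given $n$, let $j$ be the least index with $np_jc_j\le r_j\log2$. Then $j\to\infty$ with $n$. This inequality fails at $j-1$, which gives the following estimates.

- In (a), $2^{(K-1+s)j}=O(n\log n)$, so $p_jg_j=\Omega(n^{-s/(K-1+s)}/\log^3n)$.
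- In (b), $2^j=O(\log n)$, so $p_jg_j=\Omega((\log n)^{1-\beta}/(\log\log n)^3)$.
- In (c), $2^j=O(n)$, so $p_jg_j=\Omega(n^{-1/(K-1)}/\log^3n)$.

In each case $d_j=n^{O(1)}$, and $p_jg_j\ge n^{-1/2+\alpha}$ for some $\alpha>0$ and all large $n$. It therefore suffices to achieve sum rate $C+p_jg_j-O(n^{-1/2}\log n)$ with error probability $o(1)$.

We use Shannon's bound [18, Thm. 2]. It states that an i.i.d. random code with $M$ codewords has average error at most $\mathbb P(\sum_t\imath_t\le\log M+\xi)+e^{-\xi}$ for every $\xi>0$. Suppose the per-letter information density has mean $I$ and bounded variance. Chebyshev's inequality then shows that
$$\log M=nI-O(\sqrt n\log n)\quad\text{is achieved with error }o(1).\tag{8}$$

Each message has two parts. The first is sent over the components other than $j$. Choose a product distribution on finitely many of them with mutual information at least $C-p_jC_j-1/n$, and use random codes with successive decoding. The information density at stage $k$ is the difference of those for $U=X_{[k-1]}$ and $U=X_{[k]}$, so its variance is bounded uniformly in $n$. By (8) and the chain rule, these parts carry $n(C-p_jC_j)-O(\sqrt n\log n)$ nats in total.

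The second part is a label in $[M_0]$, which the user sends on component $j$ in all $n$ slots. Suppose first that $\mathcal F$ were empty. Then the functions $h_t$ drawn by the channel form an i.i.d. uniform codebook. Each symbol of user $k$'s codeword is observed through $V$ with probability $p_j/K$, and in those slots the receiver is told $h_t$. The information density has mean $p_jc_j/K$ and second moment $O(p_j\log^2q_j)=O(1)$. By (8), we may take
$$\log M_0=np_jc_j/K-O(\sqrt n\log n).$$
For large $n$ we have $d_j\le M_0\le2^{r_j}$. Restoring $\mathcal F$ has an effect only when the label tuple lies in it. By Lemma 8(1), this event has probability at most $2/j=o(1)$.

The total sum rate is at least $C+p_j(c_j-C_j)-O(n^{-1/2}\log n)$, and $c_j-C_j\ge g_j$. ∎

## VI. Example Multiple-Access Channels

Throughout this section, $K=2$.

### A. Dominated Channels

By Proposition 1(4) and Corollary 6, any channel with $W_x\le\Lambda Q$ for all $x$ satisfies
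$$\mathcal R(n,\epsilon)\subseteq\mathcal C+\frac{192}{1-\epsilon}\sqrt{\frac\Lambda n},\tag{9}$$
under arbitrary cost constraints. Taking $Q$ proportional to an upper envelope of the output densities gives the following values.

- With finite $\mathcal Z$ and arbitrary inputs, $\Lambda=|\mathcal Z|$.
- With finite inputs and arbitrary output, $\Lambda=|\mathcal X_1||\mathcal X_2|$.
- With a Poisson output whose mean is at most $A$, $\Lambda=e^A$.
- For $Z=X_1+X_2+N$ with $|X_k|\le A$ and a bounded unimodal noise density $\phi$, $\Lambda=1+4A\sup\phi$.

### B. Additive Noise with Power Constraints

Let $Z=X_1+X_2+N$ and $b_k(x)=x^2$. Now $\chi_1$ may be infinite.

For standard Gaussian noise, Theorem 4 still recovers (1). Let $\bar X_k$ be the mean of row $k$ of $\mathbf X$, and let $\hat X_k$ be the mean of row $k$ of $\mathbf X^-$. Then $X_k-\hat X_k=\frac a{a-1}(X_k-\bar X_k)$. By exchangeability, the two variables $X_k-\bar X_k$ are orthogonal and have second moments at most $B_k$. Subtracting $\hat X_1+\hat X_2$ from $Z$ gives
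$$I(X;Z|\mathbf X^-)\le\tfrac12\log(1+B_1+B_2)+1/m.$$
The individual terms are at most $\frac12\log(1+B_k)$. Since $V_{\max}<\infty$ by [7, Thm. 13], taking $m=\lceil\sqrt n\rceil$ proves (1).

For other noise laws, the uniform constant in (9) gives nearly the same order.

**Proposition 9.** If $N$ has finite variance and a bounded unimodal density, then $\mathcal R(n,\epsilon)\subseteq\mathcal C+O(n^{-1/2}\log^{1/4}n)$.

*Proof.* Put $P=B_1+B_2+\operatorname{Var}N$ and $\lambda=1/(4P)$. Choose a positive integer $A=O(\sqrt{\log n})$ with $2\sum_{i\ge A}e^{-\lambda i^2}\le1/n$.

To each codeword $x^n$ assign an integer vector $v^n$ as follows. If $|x_t|\ge A$, let $v_t$ be $x_t$ rounded toward zero. Otherwise let $v_t=0$. Then $|x_t-v_t|\le A$ and $\|x^n-v^n\|^2\le\|x^n\|^2-\|v^n\|^2$. Summing over all possible vectors, $\sum e^{-\lambda\|v^n\|^2}\le(1+1/n)^n\le e$.

Group each user's messages by $v^n$. Discard every group whose share of the messages is below $\frac{1-\epsilon}{4e}e^{-\lambda\|v^n\|^2}$. Each user loses a fraction at most $(1-\epsilon)/4$ of its messages. So some pair of remaining groups, with vectors $v_1^n$ and $v_2^n$, has success probability at least $(1-\epsilon)/2$.

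Put $\rho_k=\|v_k^n\|^2/n$. Subtract $v_k^n$ from user $k$'s codewords and shift the decoder accordingly. The resulting code has amplitude at most $A$, powers at most $B_k-\rho_k$, and rates at least $R_k-\lambda\rho_k-O(1/n)$. Apply Theorem 5 with $\chi_1=O(A)$. This yields an independent pair with the reduced powers such that, for all $S$,
$$R_S-\lambda\rho_S\le I(X_S;Z|X_{S^c},U)+O(\sqrt{A/n}),\qquad\rho_S=\sum_{k\in S}\rho_k.$$

Now add an independent $\mathcal N(0,\rho_k)$ variable to each $X_k$. The new inputs meet the original power constraints. By the entropy power inequality and Jensen's inequality, the mutual information for $S$ increases by at least $\frac12\log(1+\rho_S/P)\ge\lambda\rho_S$. Finally, quantize the new inputs toward zero. Lower semicontinuity of mutual information shows that their rate region lies in $\mathcal C$. ∎

### C. A Deterministic Channel without a Strong Converse

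**Proposition 10.** For every $\epsilon\in(0,1)$ there is a deterministic MAC with cost constraints such that $V_{\max}=0$ and $R^\star(n,\epsilon)\ge2\log2>C$ for all large $n$.

*Proof.* Let $\gamma=\epsilon/2$ and fix a large $r_0$. Each user has budget $1$ and an idle letter of cost $0$. For each *level* $r\ge r_0$, it also has $2^r$ letters of cost $r$. Take $\mathcal F_r$ and $d_r=O(r)$ from Lemma 8. The output is the input pair if both letters have the same level $r$ and the pair is not in $\mathcal F_r$. Otherwise the output is $0$. The channel is deterministic, so $V_{\max}=0$.

At a large blocklength $n$, let each user send one letter of level $n$ and then stay idle. The sum rate is $2\log2$, and the error probability is at most $2\gamma=\epsilon$.

Now take any admissible independent pair. Let $L$ be the common level of the inputs, or $0$ if there is none. Then $\mathbb EL\le1$, and $Z=0$ when $L=0$. Given $U=u$ and $L=r\ge r_0$, the inputs are independent. The two alternatives in Lemma 8(2) give
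$$H(Z|U=u,L=r)\le\max\Big\{\log2+\big(1-\tfrac\gamma8\big)2r\log2,\ \ \log(4d_r)+\tfrac32r\log2\Big\}.$$
For large $r_0$, this is at most $(2-\gamma/5)\,r\log2$.

Next fix $\xi>0$. For large $r_0$, the weights $e^{-\xi}$ at $0$ and $e^{-\xi r}$ at each $r\ge r_0$ sum to at most $1$. Gibbs' inequality then gives $H(L)\le2\xi$. Hence
$$I(X;Z|U)\le H(L)+H(Z|U,L)\le2\xi+(2-\gamma/5)\log2.$$
For small $\xi$, this proves $C<2\log2$. ∎

## VII. Conclusion

For each moment condition in the table of Sec. I and for every number of users, we have determined the worst-case exponent of the gap between $\mathcal R(n,\epsilon)$ and $\mathcal C$. For two users, the threshold for the square-root law is the exponential moment of order one.

Three questions remain open. First, logarithmic factors separate Corollary 6 from Theorem 7(a) and (b). Second, for channels with bounded information density and $K\ge3$, the worst-case exponent lies between $1/K$ and $1/(K-1)$. In particular, we do not know whether such channels obey the square-root law for three users. Third, the factor $\log^{1/4}n$ in Proposition 9 may be removable.

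## Appendix: Proof of Lemma 8

Include each tuple in $\mathcal F$ independently with probability $\gamma$. Fix a product of $K$ sets of size $d$. By the Chernoff bounds, the density of $\mathcal F$ in this product falls outside $[\gamma/2,2\gamma]$ with probability at most $2e^{-\gamma d^K/8}\le2e^{-2rKd}$. There are at most $2^{rKd}$ such products. Hence some $\mathcal F$ has density in $[\gamma/2,2\gamma]$ in all of them.

A distribution whose masses are all at most $1/d$ is a mixture of uniform distributions on sets of size $d$. So $\gamma/2\le\mathbb P(X\in\mathcal F)\le2\gamma$ whenever the $X_k$ are independent and have all masses at most $1/d$. This proves part 1.

For part 2, call a value of $X_k$ *heavy* if its probability exceeds $1/(2d)$. Each $X_k$ has fewer than $2d$ heavy values. If these have total mass above $\frac12$ for some $k$, the second alternative holds. Otherwise, with probability at least $2^{-K}$, no $X_k$ takes a heavy value. Given this event, the $X_k$ are independent and have all masses at most $1/d$. Therefore $\mathbb P(X\in\mathcal F)\ge2^{-K}\gamma/2$. ∎
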